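\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Hyp}{Hyp}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fq}{\F_q}
\newcommand{\Fpu}{\F_p^{\times}}
\newcommand{\Fqu}{\F_q^{\times}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ft}[1]{\widehat{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
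\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The strong uncertainty principle over non-prime finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia, Karaali, and Katz proved a sharp uncertainty principle for functions on a prime field that transform by a character $\chi$ of a multiplicative subgroup $H$, and asked when it holds over a general finite field. We answer this for every subgroup of every finite field when $\chi$ is real. If the characteristic is $p$, the index of $H$ is $m$, and the order of $\chi$ is $e\leq 2$, then the principle holds if and only if $em$ divides $p-1$. The same criterion is valid whenever $e$ divides $p-1$, outside one explicit family, in which we show that congruences modulo $em$ do not decide the question. For fixed $m$ the principle holds for all characters of order above $q^{1/2+o(1)}$, where $q$ is the order of the field, and the exponent $1/2$ is best possible. As an application, every minor of a matrix of Kloosterman sums of prime modulus is nonzero.
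\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Chebotar\"ev says that a Fourier matrix of prime order has no vanishing minor; see \cite{SL} for its history. Equivalently, $|\supp(f)|+|\supp(\ft f)|\geq p+1$ for each nonzero function $f$ on $\Fp$, an inequality due to Bir\'o, Meshulam, and Tao; see \cite{Tao}. Garcia, Karaali, and Katz \cite{GKK} sharpened this inequality for functions with a multiplicative symmetry. They also observed that, although additive subgroups destroy the inequality over a non-prime field, symmetry sometimes restores it, and they asked for a criterion \cite[Problem 6.13]{GKK}.

We find the criterion for invariant functions, and for several large classes of other symmetries, with no restriction on the field. We do not solve the problem for every character. Section \ref{sec:remaining} shows that some of the remaining cases behave irregularly, and states what is left open.

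\subsection{The strong uncertainty property}

Throughout, $q=p^n$ with $p$ prime, $H$ is the subgroup of index $m$ in $\Fqu$, and $\chi\colon H\to\C^\times$ is a character of order $e$. Thus $em\mid q-1$. Let $\epsilon(x)=\exp(2\pi i\Tr(x)/p)$, where $\Tr\colon\Fq\to\Fp$ is the trace. The Fourier transform of $f\colon\Fq\to\C$ is
\[
\ft f(y)=\sum_{x\in\Fq}f(x)\epsilon(xy).
\]
The function $f$ is \emph{$\chi$-symmetric} if $f(hx)=\chi(h)f(x)$ for all $h\in H$ and $x\in\Fq$. Following \cite{GKK}, we say that $(\Fq,\chi)$ has the \emph{strong uncertainty property} if each nonzero $\chi$-symmetric $f$ satisfies
\begin{equation}\label{eq:sup}
|\supp(f)|+|\supp(\ft f)|\geq
\begin{cases}
q+|H|-1 & \text{if $e>1$,}\\
q+2|H|-1 & \text{if $e=1$ and both of $f(0),\ft f(0)$ are $0$,}\\
q+|H| & \text{if $e=1$ and just one of $f(0),\ft f(0)$ is $0$,}\\
q+1 & \text{otherwise.}
\end{cases}
\end{equation}
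When these bounds hold they are best possible \cite[Theorem 4.7]{GKK}. The main result of \cite{GKK} is the following.

\begin{theorem}[Garcia--Karaali--Katz]\label{thm:GKK}
If $q$ is prime, then $(\Fq,\chi)$ has the strong uncertainty property for every $H$ and $\chi$.
\end{theorem}

For non-prime fields, \cite[Section 6]{GKK} shows that the property fails if $H$ lies in a proper subfield and that it holds if $m=1$. For trivial $\chi$, it always holds if $m=2$, and for $m=3$ it holds just when $p\equiv1\pmod 3$. For nontrivial $\chi$, it is equivalent to a condition on Gauss sums, found in \cite{GKK} for $m=2$ and by D\'iaz Padilla and Ochoa Arango \cite{DO} for $m=3$. We know of no earlier positive result over a non-prime field with $m\geq4$.

\subsection{Real characters}

Our first result treats every index.

\begin{theorem}\label{thm:real}
Let $\chi$ be real valued, so that $e\in\{1,2\}$. Then $(\Fq,\chi)$ has the strong uncertainty property if and only if $em\mid p-1$. In particular, the $H$-invariant functions satisfy \eqref{eq:sup} if and only if $p\equiv1\pmod m$.
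\end{theorem}

The degree $n$ does not enter into the criterion.

\begin{example}
The group $\F_{49}^\times$ has subgroups of index $1,2,3,4,6,8,12,16,24$, and $48$. The invariant functions satisfy \eqref{eq:sup} for the indices $1,2,3,6$ and for no others. If $|H|=8$ and $f\neq 0$ is $H$-invariant, then $|\supp(f)|+|\supp(\ft f)|$ is at least $50$, and it is at least $64$ if $f(0)=\ft f(0)=0$. Without symmetry the sum can be as small as $14$.
\end{example}

Taking $m=p-1$ gives an analogue of Chebotar\"ev's theorem for the Kloosterman sums
\[
\Kl_n(a)=\sum_{\substack{x_1,\dots,x_n\in\Fpu\\ x_1\cdots x_n=a}}\exp\bigl(2\pi i(x_1+\dots+x_n)/p\bigr).
\]

\begin{corollary}\label{cor:kl}
For every prime $p$ and every $n\geq1$, all minors of the matrix $(\Kl_n(ab))_{a,b\in\Fpu}$ are nonzero.
\end{corollary}

\subsection{General characters}

Let $Q$ be the least of $p,p^2,p^3,\dots$ that is congruent to $1$ modulo $e$, and write $q=Q^r$. Thus $Q=p$ if $\chi$ is real or if $q$ is prime. We call $(\Fq,\chi)$ \emph{exceptional} if
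\[
e\geq3,\qquad m\geq3\text{ is odd},\qquad\text{and}\qquad m\mid Q+1 .
\]
Let $\varphi$ be Euler's function, and let $W(e)$ be the number of squarefree divisors of $e$. The next theorem contains both Theorem \ref{thm:GKK} and Theorem \ref{thm:real}.

\begin{theorem}\label{thm:main}
Suppose that $(\Fq,\chi)$ is not exceptional.
\begin{enumerate}
\item\label{it:nec} If $(\Fq,\chi)$ has the strong uncertainty property, then $em\mid Q-1$.
\item\label{it:suf} The converse holds if $Q=p$, and also if $\varphi(e)>2^mW(e)\,r\sqrt Q$.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in \ref{it:suf}; see Example \ref{ex:25}. Exceptional pairs with $Q=p$ do have the property once $\varphi(e)>mW(e)$ (Theorem \ref{thm:exc}). So does every faithful character if $m\mid p-1$ (Theorem \ref{thm:digits}). For subgroups of small index we can locate the order beyond which no character fails.

\begin{theorem}\label{thm:threshold}
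If $\varphi(e)>2^mW(e)\sqrt q$, then $(\Fq,\chi)$ has the strong uncertainty property. Hence, for fixed $m$ and $q\to\infty$, the characters of $H$ that lack the property have order at most $q^{1/2+o(1)}$, and there are at most $q^{1/2+o(1)}$ of them. For each $m\geq2$, neither exponent $1/2$ can be lowered.
\end{theorem}

Finally, we ask for which $H$ the conclusion of Theorem \ref{thm:GKK} holds for all characters at once.

\begin{theorem}\label{thm:all}
If $(\Fq,\chi)$ has the strong uncertainty property for every character $\chi$ of $H$, then $H\Fpu=\Fqu$. The converse holds if $m\leq5$, if $m=7$, and if $m$ is any prime with $p>m^{m^2/4}$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} recalls compressed Fourier matrices and Gauss sums. In Section \ref{sec:obstruction} we use the Frobenius map to exhibit vanishing minors, which proves Theorem \ref{thm:main}\ref{it:nec}. In Section \ref{sec:padic} we prove that minors are nonzero by means of Stickelberger's theorem. This gives the case $Q=p$ of Theorem \ref{thm:main}\ref{it:suf}, and with it Theorem \ref{thm:real}, Corollary \ref{cor:kl}, and Theorem \ref{thm:all}. Section \ref{sec:large} treats characters of large order, completing the proofs of Theorems \ref{thm:main} and \ref{thm:threshold}. Section \ref{sec:remaining} discusses the remaining cases.

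\section{Preliminaries}\label{sec:prelim}

Fix a generator $g$ of $\Fqu$, and put $d=|H|=(q-1)/m$.

\subsection{Compressed Fourier matrices}

Let $R=\{1,g,\dots,g^{m-1}\}$ if $\chi$ is nontrivial, and adjoin $0$ to this set if $\chi$ is trivial. Define
\[
K(x)=\sum_{h\in H}\chi(h)\epsilon(hx)\qquad\text{and}\qquad M=\bigl(K(ab)\bigr)_{a,b\in R}.
\]
The \emph{compressed Fourier matrix} $M$ represents the Fourier transform on $\chi$-symmetric functions: if $\delta_x$ is the indicator function of $\{x\}$, then $\sum_{h}\chi(h)\delta_{ha}$ has transform $b\mapsto K(ab)$. Since
\begin{equation}\label{eq:Ksym}
K(hx)=\conj\chi(h)K(x)\qquad(h\in H),
\end{equation}
we may test whether a minor vanishes using any representatives of the $H$-orbits.

\begin{proposition}[{\cite[Proposition 4.8]{GKK}}]\label{prop:nvm}
The pair $(\Fq,\chi)$ has the strong uncertainty property if and only if every minor of $M$ is nonzero.
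\end{proposition}

\subsection{Gauss sums}

For a character $\psi$ of $\Fqu$, put $\psi(0)=0$ and $G(\psi)=\sum_{x\neq0}\psi(x)\epsilon(x)$. If $\psi$ is nontrivial, then $|G(\psi)|=\sqrt q$ and $\ft\psi=G(\psi)\conj\psi$.

Suppose that $q=P^s$, and let $N\colon\Fqu\to\F_P^\times$ be the norm. The characters of $\Fqu$ of order dividing $P-1$ are the $\psi'\circ N$, with $\psi'$ a character of $\F_P^\times$. If $G'$ denotes the Gauss sum over $\F_P$, then the Davenport--Hasse theorem \cite[Theorem 5.14]{LN} states that
\begin{equation}\label{eq:DH}
G(\psi'\circ N)=(-1)^{s-1}G'(\psi')^s.
\end{equation}

Fix a valuation $v$ on $\conj\Q$ with $v(p)=1$, and call $x$ a \emph{unit} if $v(x)=0$. Since $p\nmid m$, the difference of two distinct $m$th roots of unity is a unit. Stickelberger's theorem \cite[Chapter 1, \S2]{Lang} provides a generator $\omega$ of the character group of $\Fqu$ such that
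\begin{equation}\label{eq:stick}
v\bigl(G(\omega^{-a})\bigr)=\sum_{l=0}^{n-1}\Bigl\{\frac{p^la}{q-1}\Bigr\}\qquad(a\in\Z),
\end{equation}
where braces denote the fractional part. For $0\leq a<q-1$, the right side equals $\sigma(a)/(p-1)$, where $\sigma(a)$ is the sum of the base $p$ digits of $a$.

\subsection{An expansion for the minors}

Put $\theta=\omega^{-d}$. This character has order $m$ and kernel $H$. Let $\chi$ be nontrivial, and let $\psi$ be an extension of $\chi$ to $\Fqu$. The extensions of $\chi$ are the $\psi\theta^j$ with $j\in\Z/m\Z$, all of them nontrivial, and by \cite[Lemma 6.4]{GKK},
\begin{equation}\label{eq:K}
K(x)=\frac1m\sum_{j\in\Z/m\Z}G(\psi\theta^j)\,\conj{\psi\theta^j}(x)\qquad(x\neq0).
\end{equation}
Thus $M=m^{-1}UDU^{\mathsf T}$, where $U=(\conj{\psi\theta^j}(a))_{a,j}$ and $D$ is diagonal with entries $G(\psi\theta^j)$. For $A\subseteq R$ and $J\subseteq\Z/m\Z$ of the same size, let
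\[
\Delta(A,J)=\det\bigl(\conj\theta(a)^j\bigr)_{a\in A,\,j\in J}.
\]
This is a minor of the unnormalized Fourier matrix of order $m$. By the Cauchy--Binet formula, the minor of $M$ with rows $A$ and columns $B$, where $|A|=|B|=k$, is a nonzero multiple of
\begin{equation}\label{eq:CB}
\sum_{|J|=k}\Delta(A,J)\Delta(B,J)\prod_{j\in J}G(\psi\theta^j).
\end{equation}

\begin{lemma}\label{lem:sym}
Let $\chi$ be nontrivial.
\begin{enumerate}
\item\label{it:galois} If a minor of $M$ vanishes, then the same minor vanishes for every character of $H$ of order $e$.
\item\label{it:dual} The matrix $M$ is invertible. For $0<k<m$, its minors of size $k$ are all nonzero if and only if its minors of size $m-k$ are all nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The characters of order $e$ are the $\chi^t$ with $\gcd(t,e)=1$. As $p\nmid e$, some automorphism of $\conj\Q$ fixes the $p$th roots of unity and raises the $e$th roots of unity to the power $t$. It carries the matrix for $\chi$ to the matrix for $\chi^t$, which proves \ref{it:galois}. Both $U/\sqrt m$ and $D/\sqrt q$ are unitary, so $M/\sqrt q$ is unitary. By Jacobi's identity, complementary minors of a unitary matrix have equal absolute values, and \ref{it:dual} follows.
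\end{proof}

\section{Vanishing minors}\label{sec:obstruction}

In this section we find the obstructions to the strong uncertainty property. The first comes from the classical semiprimitive Gauss sums, and the second from the Frobenius map.

\subsection{The semiprimitive case}

\begin{lemma}\label{lem:semi}
Let $e,m\geq2$. If $q=P^{2s}$ and $em\mid P+1$, then $M$ has a zero entry.
\end{lemma}

\begin{proof}
Each extension $\psi$ of $\chi$ has order dividing $P+1$. So $\psi=\psi'\circ N$, where $\psi'$ is a nontrivial character of $\F_{P^2}^\times$ that is trivial on $\F_P^\times$. Let $\beta$ span the kernel of the trace from $\F_{P^2}$ to $\F_P$. The canonical additive character of $\F_{P^2}$ sums to $P-1$ over $\beta\F_P^\times$ and to $-1$ over each other coset of $\F_P^\times$. Hence $G'(\psi')=P\psi'(\beta)$. Since $N(\beta)=\beta^s$, equation \eqref{eq:DH} gives $G(\psi)=-(-P)^s\psi(\beta)$. By \eqref{eq:K}, $K(x)$ is then a multiple of $\sum_j\theta^j(\beta/x)$, which vanishes if $x\in\Fqu\setminus\beta H$.
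\end{proof}

\subsection{The Frobenius obstruction}

The map $h\mapsto h^Q$ permutes $H$. Since $\chi(h^Q)=\chi(h)$ and $\epsilon(y^Q)=\epsilon(y)$, we have
\begin{equation}\label{eq:frob}
K(x^Q)=K(x)\qquad(x\in\Fq).
\end{equation}
The following is Theorem \ref{thm:main}\ref{it:nec}.

\begin{theorem}\label{thm:nec}
If $(\Fq,\chi)$ has the strong uncertainty property, then either $em\mid Q-1$ or $(\Fq,\chi)$ is exceptional.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:nvm}, no minor of $M$ vanishes. We may assume that $m\geq2$.

Suppose first that $e=1$, so that $Q=p$. If $m\nmid p-1$, then $g$ and $g^p$ lie in different cosets of $H$. By \eqref{eq:frob}, the submatrix with rows $0,1$ and columns $g,g^p$ has equal columns, a contradiction. So $m\mid p-1$.

Now let $e\geq2$. The elements $g$ and $g^{Q+1}$ lie in different cosets, since $m\nmid Q$. If $m\nmid Q^2-1$, then so do $1$ and $g^{Q^2-1}$, and these rows and columns give the submatrix
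\[
\begin{bmatrix}K(g)&K(g^{Q+1})\\ K(g^{Q^2})&K(g^{Q^2+Q})\end{bmatrix}.
\]
Its rows are equal by \eqref{eq:frob}. Therefore $m\mid Q^2-1$.

If $x\in\Fqu$ and $x^{Q-1}\in H$, then \eqref{eq:Ksym} and \eqref{eq:frob} give $K(x)=\conj\chi(x^{Q-1})K(x)$. As $K(x)\neq0$, we conclude that
\begin{equation}\label{eq:fixed}
\chi(x^{Q-1})=1\qquad\text{whenever }x^{Q-1}\in H.
\end{equation}
If $m\mid Q-1$, take $x=g$. Since $\chi(g^m)$ has order $e$, we obtain $em\mid Q-1$.

Suppose instead that $m\nmid Q-1$, so that $g$ and $g^Q$ lie in different cosets. If $\gcd(m,Q-1)>1$, there is an $x\in\Fqu\setminus H$ with $x^{Q-1}\in H$. Then \eqref{eq:Ksym}, \eqref{eq:fixed}, and \eqref{eq:frob} give
\[
K(xg^Q)=K(x^Qg^Q)=K(xg),
\]
so the submatrix with rows $1,x$ and columns $g,g^Q$ has equal columns. Hence $\gcd(m,Q-1)=1$. It follows that $m\mid Q+1$ and that $m$ is odd.

It remains to exclude $e=2$. In that case $Q=p$ is odd and $2m\mid p+1$. Also $n$ is even, because $m\geq3$ divides both $p+1$ and $p^n-1$. This contradicts Lemma \ref{lem:semi}.
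\end{proof}

\section{Nonvanishing minors}\label{sec:padic}

We now use the valuations of Gauss sums to show that minors are nonzero. Stickelberger's theorem was applied in this way to the case $m=3$, $e=1$, one minor at a time, in \cite[Theorem 6.12]{GKK}. Reduction modulo a prime above $p$ also underlies the proofs of Chebotar\"ev's theorem in \cite{Frenkel,Tao}.

\subsection{The trivial character}

Let $F=\sum_jc_jz^j$ be a nonzero polynomial over $\conj\Q$. Let $\deg_vF$ be the largest $j$ at which $v(c_j)$ takes its minimum. After division by that coefficient, $F$ reduces to a polynomial of degree $\deg_vF$ over the residue field. The set $Z=\{0\}\cup\{z:z^m=1\}$ injects into the residue field, so
\begin{equation}\label{eq:zeros}
F\text{ has at most }\deg_vF\text{ zeros in }Z.
\end{equation}

\begin{theorem}\label{thm:trivial}
If $\chi$ is trivial and $m\mid p-1$, then $(\Fq,\chi)$ has the strong uncertainty property.
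\end{theorem}

\begin{proof}
Suppose that a minor of $M$ of size $k$ vanishes. A null vector of the submatrix gives a nonzero $H$-invariant function $f$, with algebraic values, such that $f$ has at least $m+1-k$ zeros in $R$ and $\ft f$ has at least $k$. We show that the total number of such zeros is in fact at most $m$.

Put $\rho=\conj\theta$, so that $\rho$ maps $R$ bijectively onto $Z$. By interpolation, $f=F(\rho)$ for a polynomial $F=\sum_{j=0}^mc_jz^j$ over $\conj\Q$. The Fourier transforms of the functions $1$, $\rho^j$ with $0<j<m$, and $\rho^m=1-\delta_0$ are, respectively,
\[
q(1-\rho^m),\qquad G(\rho^j)\rho^{m-j},\qquad q-1-q\rho^m .
\]
Since $\rho^{m-l}=\theta^l$ for $0<l<m$, we get $\ft f=F^*(\rho)$, where $F^*=\sum_{l=0}^mc_l^*z^l$ and
\[
c_0^*=qc_0+(q-1)c_m,\qquad c_l^*=G(\theta^l)c_{m-l}\quad(0<l<m),\qquad c_m^*=-q(c_0+c_m).
\]
As $p\equiv1\pmod m$, equation \eqref{eq:stick} gives $v(G(\theta^l))=nl/m$ for $0<l<m$.

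Scale $f$ so that $\min_jv(c_j)=0$. Then $v(c_l^*)\geq nl/m$ for $0\leq l\leq m$. Put $u=m-\deg_vF$. We claim that equality holds for $l=u$. If $0<u<m$, this is because $c_{m-u}$ is a unit. If $u=0$, then $c_m$ is a unit, and so is $c_0^*$. If $u=m$, then $c_0$ is a unit and $c_m$ is not, so $v(c_m^*)=n$.

Thus $v(c_l^*)>v(c_u^*)$ for all $l>u$, and so $\deg_vF^*\leq u$. By \eqref{eq:zeros}, $f$ has at most $m-u$ zeros in $R$ and $\ft f$ has at most $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kl}]
Take $m=p-1$ and $\chi$ trivial, so that $H$ is the kernel of the norm $N\colon\Fqu\to\Fpu$. For $x\neq0$ we have $K(x)=L(Nx)$, where $L(a)=\sum_{Ny=a}\epsilon(y)$. For each character $\psi'$ of $\Fpu$,
\[
\sum_aL(a)\psi'(a)=G(\psi'\circ N)\qquad\text{and}\qquad\sum_a\Kl_n(a)\psi'(a)=G'(\psi')^n.
\]
So $L=(-1)^{n-1}\Kl_n$ by \eqref{eq:DH}. Up to sign and reordering, the matrix in the corollary is therefore a submatrix of $M$. Apply Theorem \ref{thm:trivial} and Proposition \ref{prop:nvm}.
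\end{proof}

\subsection{Nontrivial characters}

For nontrivial $\chi$ with extension $\psi$, put
\[
w(j)=v\bigl(G(\psi\theta^j)\bigr)\qquad(j\in\Z/m\Z).
\]

\begin{lemma}\label{lem:gap}
Let $I\subseteq\Z/m\Z$ have $k$ elements, and suppose that $w(j)<w(j')$ whenever $j\in I$ and $j'\notin I$. If $\Delta(A,I)$ is a unit for each $k$-element set $A\subseteq R$, then all minors of $M$ of size $k$ are nonzero. The condition on $\Delta$ holds if $I$ is an arithmetic progression with difference prime to $m$.
\end{lemma}

\begin{proof}
Every $\Delta(A,J)$ is an algebraic integer. So the term $J=I$ of \eqref{eq:CB} has strictly smaller valuation than each other term, and the sum is nonzero. If $I$ is a progression as described, then $\Delta(A,I)$ is a root of unity times a Vandermonde determinant in distinct $m$th roots of unity, which is a unit.
\end{proof}

\begin{theorem}\label{thm:digits}
Suppose that $m\mid p-1$ and that every base $p$ digit of $|\ker\chi|$ is at most $(p-1)/m$. Then $(\Fq,\chi)$ has the strong uncertainty property. The hypotheses hold if $em\mid p-1$, and also if $m\mid p-1$ and $\chi$ is faithful.
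\end{theorem}

\begin{proof}
Put $a=|\ker\chi|=(q-1)/(em)$. If $em\mid p-1$, then all $n$ digits of $a$ equal $(p-1)/(em)$. If $\chi$ is faithful, then $a=1$. This proves the last assertion.

By Theorem \ref{thm:trivial} we may assume that $e\geq2$. The character $\psi=\omega^{-a}$ has order $em$, so its restriction to $H$ has order $e$. By Lemma \ref{lem:sym}\ref{it:galois}, we may assume that this restriction is $\chi$. All $n$ digits of $d$ equal $(p-1)/m$. So for $0\leq j<m$ there are no carries in forming $a+jd$, and $a+jd<q-1$. By \eqref{eq:stick},
\[
w(j)=\frac{\sigma(a+jd)}{p-1}=\frac{\sigma(a)}{p-1}+\frac{nj}{m}\qquad(0\leq j<m).
\]
For each $k$, Lemma \ref{lem:gap} applies with $I=\{0,1,\dots,k-1\}$.
\end{proof}

This proves the case $Q=p$ of Theorem \ref{thm:main}\ref{it:suf}. A pair with $e\leq2$ has $Q=p$ and is not exceptional, so Theorem \ref{thm:real} follows from Theorems \ref{thm:nec} and \ref{thm:digits}.

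\begin{example}\label{ex:25}
Let $q=25$ and $m=2$. The property holds for $e=1,2,6,12$ by Theorem \ref{thm:digits}. It fails for $e=4$ by Theorem \ref{thm:nec}, and for $e=3$ by Lemma \ref{lem:semi}. This accounts for the outcome of the computation in \cite[Remark 6.8]{GKK}. When $e=3$ we have $Q=25$ and $em\mid Q-1$, so the converse of Theorem \ref{thm:main}\ref{it:nec} is false in general.
\end{example}

The next theorem shows that the exceptional pairs really must be excluded from Theorem \ref{thm:main}.

\begin{theorem}\label{thm:exc}
Let $(\Fq,\chi)$ be exceptional with $Q=p$. If $0<t<e/2$ and $\gcd(t,e)=1$, then all minors of $M$ of size $2\lfloor mt/e\rfloor+1$ are nonzero. Consequently, $(\Fq,\chi)$ has the strong uncertainty property if $\varphi(e)>mW(e)$, and also if $m=3$.
\end{theorem}

\begin{proof}
We have $p\equiv1\pmod e$ and $p\equiv-1\pmod m$, with $m\geq3$ odd. Hence $\gcd(e,m)=1$ and $n$ is even. The character $\psi=\omega^{-t(q-1)/e}$ restricts to a character of $H$ of order $e$, which we may assume to be $\chi$. For $|j|\leq(m-1)/2$, equation \eqref{eq:stick} gives
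\[
w(j)=\frac n2\left(\Bigl\{\frac te+\frac jm\Bigr\}+\Bigl\{\frac te-\frac jm\Bigr\}\right)=
\begin{cases}
nt/e&\text{if $|j|<mt/e$,}\\
nt/e+n/2&\text{if $|j|>mt/e$.}
\end{cases}
\]
Since $mt/e\notin\Z$, the first assertion follows from Lemma \ref{lem:gap} with $I=\{j:|j|<mt/e\}$.

By inclusion and exclusion, an open interval of length $e/m$ contains at least $\varphi(e)/m-W(e)$ integers prime to $e$. If this quantity is positive, then we can make $\lfloor mt/e\rfloor$ equal to any of $0,1,\dots,(m-3)/2$. If $m=3$, then $e\geq4$, and $t=1$ gives the only value needed. In both cases the minors of odd size less than $m$ are nonzero, and Lemma \ref{lem:sym}\ref{it:dual} supplies the other sizes.
\end{proof}

\subsection{All characters at once}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The group $\Fpu$ is generated by $g^{(q-1)/(p-1)}$, so $H\Fpu=\Fqu$ if and only if $m$ is prime to $(q-1)/(p-1)$. Since $m\mid q-1$, this is equivalent to
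\begin{equation}\label{eq:cond}
m\mid p-1\qquad\text{and}\qquad\gcd(m,n)=1.
\end{equation}

Suppose that every character of $H$ has the property. Then $m\mid p-1$ by Theorem \ref{thm:real}. Assume that a prime $\ell$ divides both $m$ and $n$, and let $\ell^c$ be the exact power of $\ell$ in $(p-1)/m$. Then $e=\ell^{c+1}$ divides $p-1$. It also divides $d$, because $(q-1)/(p-1)\equiv n\equiv0\pmod\ell$. A character of $H$ of order $e$ has $Q=p$ and $em\nmid p-1$, and it is not exceptional because $m\mid p-1$. This contradicts Theorem \ref{thm:nec}, so \eqref{eq:cond} holds.

Conversely, assume \eqref{eq:cond}. By Theorem \ref{thm:trivial} and Lemma \ref{lem:sym}\ref{it:dual}, we need only consider nontrivial $\chi$ and minors of size $k\leq m/2$. By \eqref{eq:stick}, we have $w(j)\equiv w(0)+nj/m\pmod 1$, so the numbers $w(j)$ are distinct. Let $I$ index the $k$ smallest of them. By Lemma \ref{lem:gap}, it is enough that each $\Delta(A,I)$ be a unit. This is clear for $k=1$.

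If $m$ is prime, then $\Delta(A,I)\neq0$ by Chebotar\"ev's theorem. By Hadamard's inequality its conjugates have absolute value at most $k^{k/2}$. Its norm from the $m$th cyclotomic field is thus a nonzero integer of absolute value at most $k^{k(m-1)/2}\leq m^{m^2/4}$. Hence it is a unit when $p>m^{m^2/4}$.

If $m$ is prime and $k=2$, then $I$ is a progression, and no bound on $p$ is needed. For $m=7$ and $k=3$, identify $R$ with $\Z/7\Z$. A three-element subset is either a progression or a translate of $\pm\{1,2,4\}$. If $A$ or $I$ is a progression, then $\Delta(A,I)$ is a unit by Vandermonde's formula. Otherwise it is a root of unity times a conjugate of
\[
\det\bigl(\exp(2\pi i\,aj/7)\bigr)_{a,j\in\{1,2,4\}}=\frac{7+\sqrt{-7}}2 .
\]
This number divides $14$, and so it is a unit because $p\equiv1\pmod7$.

Only the case $m=4$, $k=2$ remains, and here we use \eqref{eq:CB} directly. The determinant $\Delta(\{g^a,g^{a'}\},\{j,j'\})$ is zero if $a-a'\equiv j-j'\equiv2\pmod4$, and is a unit otherwise. So the sets $J$ that contribute to \eqref{eq:CB} are either all pairs, or all pairs of opposite parity. In each case exactly one of them minimizes $\sum_{j\in J}w(j)$, and the sum is nonzero.
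\end{proof}

\begin{remark}
For prime $m$, the bound on $p$ serves only to make Chebotar\"ev's theorem for the order $m$ valid in characteristic $p$. See \cite{EK} for an account of that question.
\end{remark}

\section{Characters of large order}\label{sec:large}

By Lemma \ref{lem:sym}\ref{it:galois}, one vanishing minor imposes a polynomial relation on the Gauss sums of a whole family of characters. We show that a large family cannot satisfy it. The argument is a quantitative use of the independence of Gauss sums, discovered by N.~Katz \cite[Theorem 9.5]{KatzGKM} and extended by Rojas-Le\'on \cite{RL}.

\subsection{Two lemmas}

We first check that the relation is not empty. The combinatorial step is from Arsovski's proof of Snevily's conjecture \cite{Ars}.

\begin{lemma}\label{lem:ars}
For any $k$-element sets $A,B\subseteq\{1,g,\dots,g^{m-1}\}$, there is a set $J$ with $\Delta(A,J)\Delta(B,J)\neq0$.
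\end{lemma}

\begin{proof}
Take an indeterminate $X_C$ for each coset $C$ of $H$. We claim that $\det(X_{abH})_{a\in A,b\in B}\neq0$. Choose an indeterminate $X$ that occurs in the matrix, say $s$ times. Its occurrences lie in distinct rows and columns. Up to sign, the coefficient of $X^s$ is the determinant left after deleting those rows and columns, which is nonzero by induction on $k$ (the empty determinant being $1$). This proves the claim.

Now make the invertible substitution $X_{xH}=\sum_j\conj\theta(x)^jY_j$. By the Cauchy--Binet formula the determinant becomes $\sum_J\Delta(A,J)\Delta(B,J)\prod_{j\in J}Y_j$, so some coefficient is nonzero.
\end{proof}

Let $\epsilon'$ and $G'$ be the canonical additive character and the Gauss sum of a finite field $\F_P$. Let $\alpha_1,\dots,\alpha_s,\beta_1,\dots,\beta_s$ be characters of $\F_P^\times$, where $s\geq1$ and no $\alpha_l$ equals any $\beta_{l'}$. For $t\in\F_P^\times$, define
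\[
\Hyp(t)=\sum_{\substack{x_l,y_l\in\F_P^\times\\ x_1\cdots x_s=t\,y_1\cdots y_s}}\ \prod_{l=1}^s\alpha_l(x_l)\conj{\beta_l}(y_l)\epsilon'(x_l-y_l).
\]
By \cite[\S8.2 and Theorem 8.4.2]{KatzESDE}, this is, up to sign, the trace function of a middle extension sheaf of generic rank $s$ that is pure of weight $2s-1$. Hence
\begin{equation}\label{eq:hyp}
|\Hyp(t)|\leq sP^{s-1/2}\qquad(t\in\F_P^\times).
\end{equation}
At the singular point $t=1$, this uses \cite[Lemme 1.8.1]{Deligne}.

\begin{lemma}\label{lem:moment}
With these hypotheses, each group $V$ of characters of $\F_P^\times$ satisfies
\[
\Bigl|\sum_{\psi\in V}\prod_{l=1}^sG'(\psi\alpha_l)\conj{G'(\psi\beta_l)}\Bigr|\leq sP^{s+1/2}.
\]
\end{lemma}

\begin{proof}
The product equals $\sum_t\psi(t)\Hyp(t)$. Summing over $V$ leaves $|V|$ times the sum of $\Hyp(t)$ over the $(P-1)/|V|$ elements $t$ annihilated by $V$. Apply \eqref{eq:hyp}.
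\end{proof}

\subsection{Averaging over conjugate characters}

The case $P=Q$ of the next theorem completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:large}
Suppose that $q=P^u$ and $em\mid P-1$. If $\varphi(e)>2^mW(e)\,u\sqrt P$, then $(\Fq,\chi)$ has the strong uncertainty property.
\end{theorem}

\begin{proof}
The hypothesis forces $e>1$. For $c\mid e$, let $V_c$ be the group of characters of $\Fqu$ of order dividing $cm$. These are the characters whose restriction to $H$ has order dividing $c$. Let $\Psi$ be the set of those whose restriction has order exactly $e$. Then $|\Psi|=m\varphi(e)$, and by M\"obius inversion,
\begin{equation}\label{eq:mobius}
\mathbf 1_\Psi=\sum_{c\mid e}\mu(e/c)\mathbf 1_{V_c}.
\end{equation}
Since $em\mid P-1$, the norm identifies $V_e$ with a group of characters of $\F_P^\times$.

Suppose that the minor with rows $A$ and columns $B$ vanishes. Put $c_J=\Delta(A,J)\Delta(B,J)$. By Lemma \ref{lem:sym}\ref{it:galois}, \eqref{eq:CB}, and \eqref{eq:DH},
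\[
\sum_Jc_J\prod_{j\in J}G'(\psi\theta^j)^u=0\qquad\text{for all }\psi\in\Psi.
\]
Choose $I$ so that $|c_I|$ is largest; it is nonzero by Lemma \ref{lem:ars}. Divide by the term $J=I$, and use $|G'(\psi\theta^j)|^2=P$. With $s_J=u|J\setminus I|=u|I\setminus J|$, we obtain
\[
1=-\sum_{J\neq I}\frac{c_J}{c_I}P^{-s_J}\prod_{j\in J\setminus I}G'(\psi\theta^j)^u\prod_{j\in I\setminus J}\conj{G'(\psi\theta^j)}^{\,u}.
\]
Sum this over $\psi\in\Psi$, and for each $J$ split the sum by \eqref{eq:mobius}. There are $W(e)$ pieces. Lemma \ref{lem:moment} applies to each, with $s=s_J$, because $J\setminus I$ and $I\setminus J$ are disjoint. Thus
\[
m\varphi(e)\leq W(e)\sqrt P\sum_{J\neq I}s_J\leq 2^m\,m\,W(e)\,u\sqrt P,
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The first assertion is the case $P=q$ of Theorem \ref{thm:large}. Each of $W(e)$, $e/\varphi(e)$, and the number of divisors of $q-1$ is at most $q^{o(1)}$, and $H$ has at most $e$ characters of order $e$. The two upper bounds follow.

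For sharpness, let $p$ be a large prime with $p\equiv-1\pmod m$, and let $q=p^2$. By Lemma \ref{lem:semi}, the property fails for all nontrivial characters of $H$ of order dividing $(p+1)/m$. There are $(p+1)/m-1$ of these, and some have order $(p+1)/m$.
\end{proof}

\section{The remaining cases}\label{sec:remaining}

\subsection{Irregularity of exceptional pairs}

When $Q=p$ and the pair is not exceptional, the strong uncertainty property is decided by the residue of $p$ modulo $em$. For exceptional pairs no such criterion exists, even if $n$ is fixed as well.

\begin{example}
Let $n=2$, $m=7$, $e=4$, and $p\equiv13\pmod{28}$. We may take $\psi=\lambda\circ N$, where $\lambda$ is a quartic character of $\Fpu$ and $N$ is the norm to $\Fp$. Here $\Fpu\subseteq H$. Summing first over $\Fpu$ shows that $\psi(g^c)K(g^c)=\sqrt p\,\kappa(c)$, where
\[
\kappa(c)=\sum_{\substack{0\leq j\leq p\\ j\equiv c\ (\mathrm{mod}\ 7)}}\lambda(Ng^j)\Bigl(\frac{\Tr g^j}{p}\Bigr).
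\]
So $M$ is obtained from $(\kappa(a+b))_{a,b\in\Z/7\Z}$ by scaling rows and columns, and $\kappa(-c)=\kappa(c)$ by \eqref{eq:frob}. For suitable choices of $g$ and $\lambda$, and up to a factor in $\{\pm1,\pm i\}$ in each row, these finite sums have the following values.
\[
\begin{array}{c|cccc}
p&\kappa(0)&\kappa(1)&\kappa(2)&\kappa(3)\\\hline
97&-1+2i&5+i&1+3i&-1-3i\\
181&5&-1+i&-1-7i&-5+i\\
349&-16+7i&-1-i&1+3i&-1-3i
\end{array}
\]
The minor with rows $\pm1$ and columns $\pm3$ is $\pm(\kappa(2)^2-\kappa(3)^2)$. Hence the strong uncertainty property fails for $p=97$ and for $p=349$.

It holds for $p=181$. The entries are nonzero. A minor of size $2$ has the form
\[
\kappa(c)\kappa(c+x+y)-\kappa(c+x)\kappa(c+y)\qquad(x,y\not\equiv0\bmod 7).
\]
The four values $|\kappa(c)|^2$ are $25,2,50,26$, and the ten products of two of them are distinct. So the minor can vanish only if the two pairs of arguments agree up to signs and order. Comparing their sums of squares would then give $2xy\equiv0\pmod7$, which is false. The minors of size $3$ are nonzero by Theorem \ref{thm:exc} with $t=1$, and Lemma \ref{lem:sym}\ref{it:dual} covers the other sizes.
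\end{example}

The valuations $w(j)$ follow the same pattern for all three primes. A full solution of \cite[Problem 6.13]{GKK} must therefore use finer information than Stickelberger's formula \eqref{eq:stick}.

\subsection{An open problem}

Outside the exceptional family, the cases we leave undecided all have $Q>p$, $em\mid Q-1$, and $\varphi(e)\leq2^mW(e)r\sqrt Q$. The natural next goal is to remove the restrictions from the converse in Theorem \ref{thm:all}. If $H\Fpu=\Fqu$, then the proof of that theorem shows that the $w(j)$ are distinct. However, the $k$ smallest of them need not be indexed by a progression, so the coefficient of the expected leading term in \eqref{eq:CB} need not be a unit. We have neither overcome this difficulty nor found a counterexample.

\begin{problem}
Suppose that $H\Fpu=\Fqu$. Must $(\Fq,\chi)$ have the strong uncertainty property for every character $\chi$ of $H$?
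\end{problem}

\begin{thebibliography}{99}

\bibitem{Ars}
B.~Arsovski, \emph{A proof of Snevily's conjecture}, Israel J. Math. \textbf{182} (2011), 505--508.

\bibitem{Deligne}
P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{52} (1980), 137--252.

\bibitem{DO}
D.~F. D\'iaz Padilla and J.~A. Ochoa Arango, \emph{On an uncertainty principle for small index subgroups of finite fields}, Open Math. (2025), doi:10.1515/math-2025-0178; arXiv:2310.09992.

\bibitem{EK}
T.~Emmrich and S.~Kunis, \emph{Real and finite field versions of Chebotar\"ev's theorem}, arXiv:2506.02947.

\bibitem{Frenkel}
P.~E. Frenkel, \emph{Simple proof of Chebotar\"ev's theorem on roots of unity}, arXiv:math/0312398.

\bibitem{GKK}
S.~R. Garcia, G.~Karaali, and D.~J. Katz, \emph{An improved uncertainty principle for functions with symmetry}, J. Algebra \textbf{586} (2021), 899--934; arXiv:1807.07648.

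\bibitem{KatzGKM}
N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Stud., vol.~116, Princeton University Press, 1988.

\bibitem{KatzESDE}
N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol.~124, Princeton University Press, 1990.

\bibitem{Lang}
S.~Lang, \emph{Cyclotomic fields I and II}, Grad. Texts in Math., vol.~121, Springer, 1990.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite fields}, second ed., Cambridge University Press, 1997.

\bibitem{RL}
A.~Rojas-Le\'on, \emph{Equidistribution and independence of Gauss sums}, arXiv:2207.12439.

\bibitem{SL}
P.~Stevenhagen and H.~W. Lenstra, Jr., \emph{Chebotar\"ev and his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\bibitem{Tao}
T.~Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. \textbf{12} (2005), 121--127.

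\end{thebibliography}

\end{document}
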